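\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{introthm}[intro]{Theorem}
\newtheorem{introcor}[intro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oCH}{\overline{CH}}
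\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\oHom}{\overline{\Hom}}

\begin{document}

\title{Algebraic Cycles and Dual Complexes in Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C15, 14C25, 14D06, 14B05, 14F42}

\begin{abstract}
Burke proved that, over a base of klt type, triviality of $CH_0$ passes from the very general fiber of a projective morphism to all fibers. We strengthen this in two directions. First, for a flat projective morphism of smooth varieties and any $m$, we determine exactly when triviality of the rational Chow groups $CH_0,\dots,CH_m$ passes to all fibers. The condition is that the fibers in codimension $c\le m$ satisfy Poincar\'e duality through level $m-c$. For universal complete intersections other than odd-dimensional quadrics, no condition is needed. Second, we prove rigidity of dual complexes, and of complexes of zero-cycles modulo torsion, after inverting only the torsion order of the very general fiber.
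\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A singular fiber of a projective morphism can have much larger Chow groups than its neighbors. Zero-cycles behave better. Let $f\colon Y\to X$ be a dominant projective morphism of irreducible varieties, with $X$ of klt type, whose very general fiber has $CH_0(F)\simeq\Z$. Burke \cite[Theorem B]{B2} proved that $CH_0(f^{-1}(Z))\simeq CH_0(Z)$ for all closed $Z\subset X$.

A hyperresolution $Z_\bullet\to Z$ gives finer invariants, namely the complexes
\[
RCH_j(Z)=\big(\cdots\to CH_j(Z_1)\to CH_j(Z_0)\big),
\]
with zeroth homology $CH_j(Z)$, and the dual complex $\cD(Z)=|\pi_0(Z_\bullet)|$. Suppose that $Y$ is also of klt type. If the general fiber is rationally connected, then $f^{-1}(Z)$ and $Z$ have the same $RCH_0$ and the same dual complex by \cite{B1}, which extends \cite{dFKX}. Assuming only $CH_0(F)\simeq\Z$, Burke conjectured that the statement for $RCH_0$ survives over $\Q$ \cite[Conjecture G]{B2}, and he observed that it fails over $\Z$.

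This paper addresses two further questions: what happens for cycles of positive dimension, and which denominators are really needed? Varieties are reduced and quasi-projective, and are defined over $\CC$ unless stated otherwise.

The answer to the first question involves Poincar\'e duality. We say that $V$ satisfies \emph{condition $M_m$} if the duality map from its constant motive to its dualizing motive is invertible modulo the $(m+1)$-st power of the Lefschetz motive. A projective $V$ satisfies the weaker \emph{condition $P_m$} if this holds after pushing forward to a point; see Definition \ref{defn M}. The two agree for projective varieties with isolated singularities. Condition $M_m$ is modeled on the Hodge-theoretic condition $D_m$ of \cite{PP,DOR}. Smooth varieties and their finite quotients satisfy it for all $m$, and varieties of klt type satisfy $M_0$.

\begin{introthm}\label{thm A}
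Let $m\ge0$, and let $f\colon Y\to X$ be a dominant projective morphism of irreducible varieties satisfying $M_m$. Assume that $f$ is flat over a smooth dense open set $U\subset X$ such that $Y\setminus f^{-1}(U)$ has codimension $>m$. Suppose that the very general fiber has $CH_j(F)_\Q\simeq\Q$ for $0\le j\le m$. Then the following are equivalent:
\begin{enumerate}
\item every fiber has $CH_j(F)_\Q\simeq\Q$ for $0\le j\le m$;
\item for every closed $Z\subset X$ and $0\le j\le m$, there is a quasi-isomorphism
\[
RCH_j\big(f^{-1}(Z)\big)_\Q\simeq\bigoplus_{i=0}^jRCH_i(Z)_\Q;
\]
\item for every irreducible closed $S\subset U$ of codimension $1\le c\le m$, the fiber over a very general point of $S$ satisfies $P_{m-c}$.
\end{enumerate}
In particular, $(1)$ and $(2)$ hold if the fibers in $(3)$ satisfy the local condition $M_{m-c}$.
\end{introthm}

The last assertion makes no assumption on the Chow groups of any special fiber. Its index $m-c$ is optimal for every $m$ and $c$, by Example \ref{exmp sharp}. When $m=0$, the set $U$ always exists and $(3)$ is empty, so this case contains Burke's conjecture. When $m=1$, the criterion is birational.

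\begin{introcor}\label{cor B}
Let $f\colon Y\to X$ be a flat projective morphism of smooth connected varieties whose very general fiber has $CH_0(F)_\Q\simeq CH_1(F)_\Q\simeq\Q$. Then every fiber has $CH_1(F)_\Q\simeq\Q$ if and only if, over a very general point of each prime divisor of $X$, the fiber is irreducible and a resolution of its reduction has $CH_0\otimes\Q\simeq\Q$.
\end{introcor}

For universal complete intersections, we can dispense with both flatness and duality.

\begin{introthm}\label{thm C}
Let $F\subset\PP^n$ be a very general complete intersection of type $(d_1,\dots,d_r)$ with nonzero primitive cohomology. If $CH_j(F)_\Q\simeq\Q$ for $0\le j\le m$, then the zero locus $F'\subset\PP^n$ of arbitrary forms of degrees $d_1,\dots,d_r$ satisfies $RCH_j(F')_\Q\simeq\Q[0]$ for $0\le j\le m$.
\end{introthm}

Here primitive means not coming from $\PP^n$. The hypothesis excludes only linear spaces and odd-dimensional quadrics, and the statement is false for conics. Thus the expected triviality of Chow groups for arbitrary subschemes of small degree, studied in \cite{ELV}, reduces to the very general complete intersection.

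We turn to the second question. If $F$ is smooth and projective with $CH_0(F)\simeq\Z$, then by \cite{BlS} some positive multiple of $\Delta_F-F\times\{x\}$ is rationally equivalent to a cycle that does not dominate the first factor. The least such multiple is the \emph{torsion order} of $F$, a birational invariant \cite{CL}. For a smooth variety $T$, put $\oCH_0(T)=CH_0(T)/\text{torsion}$, and define $R\oCH_0$ by hyperresolutions.

\begin{introthm}\label{thm D}
Let $f\colon Y\to X$ be a dominant projective morphism of irreducible varieties of klt type. Suppose that the very general fiber has $CH_0(F)\simeq\Z$, and let $N$ be the torsion order of a resolution $\widetilde F$ of $F$.
\begin{enumerate}
\item For every closed $Z\subset X$, the maps
\[
R\oCH_0\big(f^{-1}(Z)\big)\to R\oCH_0(Z)\qquad\text{and}\qquad\cD\big(f^{-1}(Z)\big)\to\cD(Z)
\]
induce isomorphisms on homology with coefficients in $\Z[1/N]$.
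\item If $N=1$ and $\widetilde F$ is simply connected, then every fiber has contractible dual complex.
\end{enumerate}
\end{introthm}

The integer $N$ depends only on the complex variety $F$. In particular, if $\widetilde F$ is universally $CH_0$-trivial, then $(1)$ holds over $\Z$, although the generic fiber over $\CC(X)$ need not have an integral decomposition of the diagonal. Inverting $N$ cannot be omitted: Enriques surfaces have $N=2$, and they degenerate to a surface with dual complex $\mathbb{RP}^2$ \cite{B2}. Part $(2)$ carries the contractibility theorem of \cite{dFKX} over to fibers that can be of general type, such as Barlow surfaces \cite{ACP} and their products.

Theorem \ref{thm D} falls short of the best conceivable statement in one respect. We do not know whether $\oCH_0$ can be replaced by $CH_0$ with the same $N$. We prove this only after a generically finite base change; see Remark \ref{rmk torsion}.

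The proofs take place in motives over $X$ modulo a power of the Lefschetz motive, following the approach of Bondarko and Sosnilo \cite{BS} over a field. We first split off the motive of a projective bundle. This step is a form of the generalized decomposition of the diagonal \cite{BlS,Pa}, which Fakhruddin and Rajan \cite{FR} used on smooth total spaces to count points on singular fibers. Vial \cite{Vi} studies Chow groups of total spaces under hypotheses on all fibers. For Theorem \ref{thm A}, we then show that duality on the fibers makes an Euler class act invertibly on the remaining summand, which forces that summand to vanish. Theorem \ref{thm C} uses Voisin's spreading argument \cite{Vo} instead. Theorem \ref{thm D} is first proved on a Galois cover of $X$. A trace argument would then cost the degree of the cover, so we descend by Smith theory.

\section{Preliminaries}

\subsection{Motives modulo Tate twists}

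Fix a subring $\Lambda\subset\Q$ and an integer $m\ge0$. Until Lemma \ref{lem complexes}, the ground field may be any field of characteristic zero. In particular, a base may be the spectrum of a residue field.

Let $D(X)$ be the category of constructible cdh-motives over $X$ with coefficients in $\Lambda$ \cite{CD1}. For $\Lambda=\Q$, these are the Beilinson motives of \cite{CD2}. We use the six operations, with proper base change, localization, purity and cdh-descent. We also use continuity: $D$ turns cofiltered limits with affine transition maps into colimits of categories.

Write $M\tw r=M(-r)[-2r]$, and $\omega_T=a^!\Lambda$ for the structure map $a$ of $T$. By \cite[\S8]{CD1},
\begin{equation}\label{eqn BM}
\Hom\big(\Lambda_T,\omega_T\tw j[i]\big)=\begin{cases}CH_j(T)_\Lambda&i=0,\\0&i>0.\end{cases}
\end{equation}
If $T$ has pure dimension $n$, its fundamental cycle is therefore a morphism $[T]\colon\Lambda_T\to\omega_T\tw n$. This is an isomorphism when $T$ is smooth. For $p\colon T\to X$ projective, put $h(T)=p_*\Lambda_T$. If $T'\to X$ is projective and $T'$ is smooth of dimension $n'$, adjunction and base change give
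\begin{equation}\label{eqn corr}
\Hom\big(h(T),h(T')\tw r[i]\big)=\begin{cases}CH_{n'+r}(T\times_XT')_\Lambda&i=0,\\0&i>0.\end{cases}
\end{equation}

\begin{definition}
Let $\cE_r(X)\subset D(X)$ be the thick subcategory generated by the objects $h(T)\tw r$ with $T\to X$ projective. Let $\oD(X)=D(X)/\cE_{m+1}(X)$ be the Verdier quotient, and write $\oHom$ for its morphisms.
\end{definition}

By cdh-descent, smooth $T$ suffice to generate $\cE_r$. We have $\cE_{r+1}\subset\cE_r$, because $h(T)\tw1$ is a summand of $h(T\times\PP^1)$. The objects of $\cE_0$ are the cohomological motives of \cite{AZ}, whose stability properties we recall.

\begin{lemma}\label{lem stable}
The subcategories $\cE_r$ are preserved by all pullbacks $u^*$, by $p_*$ for $p$ projective, by $j_*$ and $j_!$ for $j$ an open embedding, and by $i^!$ for $i$ a closed embedding. Moreover, $\omega_T\tw n\in\cE_r(T)$ whenever $\dim T\le n-r$.
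\end{lemma}

\begin{proof}
The case of $p_*$ is clear, and that of $u^*$ is proper base change. Let $j\colon U\to X$ be open, and let $T$ be a smooth variety, projective over $U$. Extend it to a smooth variety $\overline T$, projective over $X$, by adding a simple normal crossings (snc) divisor $\bigcup E_a$. By purity, $j_*h(T)$ is an iterated extension of shifts of the objects $h(E_I)\tw{|I|}$, where $E_I=\bigcap_{a\in I}E_a$ and $E_\emptyset=\overline T$. This treats $j_*$. For the complementary closed embedding $i$, the triangles $j_!\to j_*\to i_*i^*j_*$ and $i^!\to i^*\to i^*j_*j^*$ treat $j_!$ and $i^!$.

The last claim follows by induction on $\dim T$ from the triangle $i_*\omega_{T\setminus U}\to\omega_T\to j_*\omega_U$, with $U$ the smooth locus.
\end{proof}

These functors therefore descend to $\oD$, together with their adjunctions and the localization triangles.

\begin{lemma}\label{lem spread}
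Let $W$ be an irreducible variety with generic point $w$.
\begin{enumerate}
\item An object or morphism of $\oD(W)$ that vanishes in $\oD(w)$ vanishes on a dense open set.
\item If $\Lambda=\Q$, an object of $\oD(w)$ that vanishes over an algebraic closure is zero.
\item For any variety $X$, an object of $\oD(X)$ that vanishes at every point is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity, the objects of $D(w)$ that extend to $\cE_{m+1}(U)$ for some dense open $U$ form a thick subcategory. It contains the generators of $\cE_{m+1}(w)$, and any two extensions agree on a smaller open set. This proves $(1)$ for objects. A fraction is zero in a Verdier quotient exactly when its numerator factors through the subcategory, and such a factorization spreads out as well.

In $(2)$, the same argument shows that the object vanishes after a finite extension $q$. An object $M$ is a summand of $q_*q^*M$ when $\Lambda=\Q$, so it vanishes. Part $(3)$ follows from $(1)$ by noetherian induction, using $j_!j^*M\to M\to i_*i^*M$.
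\end{proof}

\subsection{Weights and complexes of cycles}

The objects $h(T)\tw r$, with $T$ smooth and $r\in\Z$, generate $D(X)$. By \eqref{eqn corr}, the summands of their finite sums form the heart of a weight structure \cite{Bo,BI}, which restricts to each $\cE_r(X)$. Thus every object sits in a triangle $E_{\le0}\to E\to E_{\ge1}$, where the subscripts bound the weights. The shift $[1]$ raises weights by one, and there are no nonzero maps from weights $\le a$ to weights $>a$. For arbitrary $T$, the motive $h(T)$ is the totalization of $h(T_\bullet)$ for a cubical hyperresolution, so it has weights $\le0$.

\begin{lemma}[{cf.\ \cite[\S1]{BS}}]\label{lem weights}
If $A$ has weights $\le0$ and $B$ has weights $\ge0$, then $\Hom(A,B)\to\oHom(A,B)$ is surjective. Its kernel consists of the maps that factor through some $h(T)\tw{m+1}$ with $T$ smooth.
\end{lemma}

\begin{proof}
Consider a fraction $A\leftarrow A'\to B$, with a triangle $A'\to A\to E$ and $E\in\cE_{m+1}$. The map $A\to E$ lifts to $E_{\le0}$. After refining the fraction, we may thus assume that $E$ has weights $\le0$. Then $E[-1]\to A'\to B$ is zero, so $A'\to B$ extends to $A$.

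Similarly, a composition $A\to E\to B$ factors through $E_{\le0}$, and then through $(E_{\le0})_{\ge0}$. The latter lies in the heart of $\cE_{m+1}$.
\end{proof}

For a projective scheme $F$ over a field and $j\le m$, we deduce from \eqref{eqn BM} that
\begin{equation}\label{eqn fiber}
\oHom\big(h(F),\Lambda\tw j\big)=CH_j(F)_\Lambda,\qquad\oHom\big(h(F),\Lambda\tw j[1]\big)=0.
\end{equation}
Indeed, $\Hom(h(T)\tw{m+1},\Lambda\tw j)=CH_{j-m-1}(T)_\Lambda=0$.

We now return to complex varieties. For a functor $\Phi$ on smooth varieties, write $R\Phi(Z)$ for the complex $\Phi(Z_\bullet)$. Thus $RH_0(Z)$ is the chain complex of $\cD(Z)$. We also use Borel--Moore homology $H_0^{BM}(T)$, the free group on the proper components of $T$. Degree-zero cycles on a smooth connected projective variety form a divisible group. Hence, for smooth $T$, the group $H_0^{BM}(T)$ is the quotient of $CH_0(T)$ by its maximal divisible subgroup, and there is an exact sequence
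\begin{equation}\label{eqn bar}
0\to\oCH_0(T)\to CH_0(T)_\Q\to H_0^{BM}(T)\otimes\Q/\Z\to0.
\end{equation}

\begin{lemma}\label{lem complexes}
Let $g\colon Y\to Y'$ be a morphism of varieties projective over $X$ such that $g^*\colon h(Y')\to h(Y)$ is invertible in $\oD(X)$. Then, for every closed $Z\subset X$, the map $R\Phi(Y_Z)_\Lambda\to R\Phi(Y'_Z)_\Lambda$ is a quasi-isomorphism for $\Phi=CH_j$ with $j\le m$, for $\Phi=H_0$, and, if $\Lambda\ne\Q$, for $\Phi=H_0^{BM}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem stable}, we may assume $Z=X$. For smooth $T$,
\[
CH_j(T)_\Lambda=\Hom\big(h(T),\omega_X\tw j\big),\qquad H_0(T)_\Lambda=\Hom\big(\Lambda_X,h(T)\big)^\vee.
\]
These formulas define additive functors on the heart, and both vanish on $h(T)\tw{m+1}$. Dividing the first, for $j=0$, by its maximal divisible subgroup does the same for $H_0^{BM}$.

Compose with the weight complex, an exact functor from $D(X)$ to bounded complexes over the heart that is the identity on the heart \cite{Bo,So}. We obtain exact functors that kill $\cE_{m+1}(X)$. By cdh-descent, they send $h(T)$ to $R\Phi(T)_\Lambda$, naturally in the possibly singular variety $T$.
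\end{proof}

Over a point there is a converse. We state it for the duals of the effective motives used in the reference.

\begin{theorem}[{\cite[\S3]{BS}}]\label{thm BS}
Let $\Lambda=\Q$. An object $M\in\cE_0(\operatorname{Spec}\CC)$ lies in $\cE_1$ if and only if $CH_0$ applied to its weight complex is acyclic.
\end{theorem}

The functors $CH_0$, $H_0$ and $H_0^{BM}$ are RC-invariant in the sense of \cite{B1}: they invert dominant projective morphisms of smooth connected varieties with rationally connected general fiber. We need the following case of Burke's results.

\begin{theorem}[{\cite[\S1, Theorems B and G, Corollary H]{B1}}]\label{thm Burke}
Let $\Phi$ be RC-invariant. Then $R\Phi$ sends abstract blow-up squares to homotopy pushouts. If $\pi\colon V'\to V$ is a projective birational morphism of connected varieties of klt type and $Z\subset V$ is closed, then $\pi$ induces equivalences $R\Phi(\pi^{-1}(Z))\simeq R\Phi(Z)$ and $\cD(\pi^{-1}(Z))\simeq\cD(Z)$. The fibers of $\pi$ are simply connected.
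\end{theorem}

Finally, the geometric generic fiber of a family over an irreducible variety $S$ is isomorphic to its very general fiber, along a field isomorphism $\overline{\CC(S)}\simeq\CC$ \cite[Lemma 2.1]{Vi}. We pass between the two without comment. In particular, the geometric fiber over any point is abstractly isomorphic to a closed fiber.

\subsection{Motivic duality conditions}

We allow non-reduced schemes here, since they occur as fibers. The scheme structure affects only the multiplicities in the fundamental cycle.

\begin{definition}\label{defn M}
Let $V$ have pure dimension $n$, and let $\cK_V$ be the cone of $[V]\colon\Lambda_V\to\omega_V\tw n$. We say that $V$ satisfies \emph{condition $M_m$} if $\cK_V\in\cE_{m+1}(V)$. If $V$ is projective with structure map $a$, it satisfies \emph{condition $P_m$} if $a_*\cK_V\in\cE_{m+1}$. The coefficients are $\Q$ unless specified.
\end{definition}

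Smooth varieties satisfy $M_m$ with any coefficients. Since $\cK_V\in\cE_0(V)$, both conditions are empty for negative indices. If $V$ has isolated singularities, then $\cK_V$ has finite support, so $P_m$ is equivalent to $M_m$.

Condition $M_m$ is Zariski local by Lemma \ref{lem spread}. The formation of $\cK_V$ commutes with smooth pullback, and with passage to the geometric generic fiber of a morphism $V\to S$. These operations therefore preserve $M_m$.

\begin{proposition}\label{prop M}
Let $V$ have pure dimension $n$, and let $\pi\colon\widetilde V\to V_{\mathrm{red}}$ be a resolution.
\begin{enumerate}
\item If $V$ is a variety satisfying $M_m$, and a finite group $G$ acts generically freely on $V$, then $V/G$ satisfies $M_m$.
\item If $V$ is of klt type, then it satisfies $M_0$.
\item If $V$ is projective, then it satisfies $P_0$ if and only if $CH_0(\widetilde V)_\Q\to RCH_0(V)_\Q$ is a quasi-isomorphism.
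\end{enumerate}
\end{proposition}

\begin{proof}
$(1)$ Let $q$ be the quotient map. Then $\Q_{V/G}=(q_*\Q_V)^G$ by \cite[\S3.3]{CD2}, and dually $\omega_{V/G}=(q_*\omega_V)_G$. Since $q_*[V]=|G|\cdot[V/G]$ as cycles, $\cK_{V/G}$ is a summand of $q_*\cK_V$.

For the other parts, factor $[V]$ as
\[
\Q_V\to h(\widetilde V)\xrightarrow{\ \sim\ }\pi_*\omega_{\widetilde V}\tw n\to\omega_V\tw n,
\]
where the middle map incorporates the multiplicities of $V$. Let $W$ be the locus over which $\pi$ is not an isomorphism. The last map has the same cone as $\pi_*\omega_{\pi^{-1}(W)}\tw n\to\omega_W\tw n$, and this cone lies in $\cE_1$ by Lemma \ref{lem stable}. Hence $\cK_V$ agrees modulo $\cE_1$ with the cone $C$ of $\Q_V\to h(\widetilde V)$. Part $(3)$ now follows from Theorem \ref{thm BS}.

In $(2)$, each fiber of $\pi$ has $RCH_0\simeq\Z[0]$ by Theorem \ref{thm Burke}. By Theorem \ref{thm BS}, $C$ lies in $\cE_1$ at every geometric point. Lemma \ref{lem spread} gives $C\in\cE_1(V)$.
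\end{proof}

\section{Rigidity of cycles of higher dimension}

\subsection{Splitting the motive of a family}

This section proves a splitting criterion, with arbitrary coefficients $\Lambda$. For a point $w$ of a variety over $X$, write $Y_w=Y\times_X\operatorname{Spec}\CC(w)$, and write $A_w$ for the pullback of $A\in D(X)$.

\begin{proposition}\label{prop split}
Let $g\colon Y\to Y'$ be a morphism of varieties projective over $X$, both satisfying $M_m$ with coefficients in $\Lambda$.
\begin{enumerate}
\item Suppose that $CH_j(Y_w)_\Lambda\to CH_j(Y'_w)_\Lambda$ is surjective for every point $w\in Y'$ of codimension $j\le m$. Then $h(Y)\simeq h(Y')\oplus R$ in $\oD(X)$, where $R$ is the cone of $g^*$.
\item If this map is also injective for every point $w\in Y$ of codimension $j\le m$, then $R=0$ in $\oD(X)$.
\end{enumerate}
\end{proposition}

The following lemma plays the role of the decomposition of the diagonal.

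\begin{lemma}\label{lem devissage}
Let $p\colon T\to X$ be projective, with $T$ satisfying $M_m$ with coefficients in $\Lambda$, and let $A\in\oD(X)$. If $\oHom(A_w,\Lambda\tw j)=0$ for every point $w\in T$ of codimension $j\le m$, then $\oHom(A,h(T))=0$.
\end{lemma}

\begin{proof}
Let $n=\dim T$. For $V\subset T$ locally closed, put $H(V)=\oHom(p^*A|_V,\omega_V\tw n)$. Adjunction and $M_m$ give $\oHom(A,h(T))=H(T)$. We show by noetherian induction that $H(V)=0$ for all closed $V$.

Let $\alpha\in H(V)$. Choose a nonempty, smooth, irreducible open set $V^\circ\subset V$, whose generic point $w$ has codimension $j$ in $T$. Then $\omega_{V^\circ}\tw n=\Lambda\tw j$. The class $\alpha$ vanishes at $w$, by hypothesis if $j\le m$, and because $\Lambda\tw j\in\cE_{m+1}$ otherwise. By Lemma \ref{lem spread}, we may shrink $V^\circ$ so that $\alpha$ vanishes on it. The localization sequence
\[
H(V\setminus V^\circ)\to H(V)\to H(V^\circ)
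\]
and the induction hypothesis give $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop split}]
Consider the triangle $R[-1]\to h(Y')\to h(Y)\to R$. For $j\le m$, \eqref{eqn fiber} identifies $\oHom(R[-1]_w,\Lambda\tw j)$ with the cokernel of $CH_j(Y_w)_\Lambda\to CH_j(Y'_w)_\Lambda$. Lemma \ref{lem devissage} then shows that $R[-1]\to h(Y')$ is zero, which proves $(1)$.

Once the triangle splits, \eqref{eqn fiber} identifies $\oHom(R_w,\Lambda\tw j)$ with the kernel of the same map. In case $(2)$, Lemma \ref{lem devissage} gives $\oHom(R,h(Y))=0$. As $R$ is a summand of $h(Y)$, it vanishes.
\end{proof}

\subsection{The duality criterion}

Let $\Lambda=\Q$. Let $f\colon Y\to X$ be a dominant projective morphism of irreducible varieties satisfying $M_m$, whose very general fiber has $CH_j(F)_\Q\simeq\Q$ for $j\le m$. Choose a closed embedding $g\colon Y\to P=X\times\PP^e$ over $X$, and let $R$ be the cone of $g^*$.

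Every fiber has dimension at least $m$, so the degree map $CH_j(Y_w)_\Q\to CH_j(P_w)_\Q=\Q$ is surjective for $j\le m$. Apply Proposition \ref{prop split}$(1)$ to $g$. Apply part $(2)$, over a point, to the geometric generic fiber, which satisfies $M_m$. With Lemma \ref{lem spread}, we obtain
\begin{equation}\label{eqn split}
h(Y)\simeq h(P)\oplus R\ \text{ in }\oD(X),\qquad R=0\text{ on a dense open subset of }X.
\end{equation}

It remains to decide when $R$ vanishes everywhere. For a closed embedding $i\colon S\to X$, let $\epsilon_M\colon i^!M\to i^*M$ be the canonical map. If $S$ and $X$ are smooth and $S$ has codimension $c$, purity also gives a natural map
\[
\theta_M\colon i^*M\tw c=i^*M\otimes i^!\Q_X\to i^!M.
\]
Both transformations descend to $\oD$.

\begin{lemma}\label{lem Euler}
Suppose that $X$ is smooth and $f$ is flat. Let $S\subset X$ be smooth, closed and irreducible of codimension $c\ge1$, with generic point $\xi$.
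\begin{enumerate}
\item The composition $\epsilon_R\circ\theta_R$ vanishes at $\xi$.
\item The map $\theta_R$ is invertible in $\oD(\xi)$ if and only if the geometric fiber over $\xi$ satisfies $P_{m-c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The composition in $(1)$ is multiplication by the Euler class $\epsilon_{\Q}\in\Hom(\Q_S\tw c,\Q_S)=CH^c(S)_\Q$. This class vanishes at $\xi$ because $c\ge1$.

For $(2)$, let $n=\dim Y$, and let $T=f^{-1}(S)$ with its scheme structure. Consider
\[
h(T)\tw c\xrightarrow{\ \theta_{h(Y)}\ }i^!h(Y)\xrightarrow{\ [Y]\ }i^!f_*\omega_Y\tw n=f_*\omega_T\tw n.
\]
The second map is invertible in $\oD(S)$, since $Y$ satisfies $M_m$. The composition is induced by the refined Gysin pullback of $[Y]$ to $CH_{n-c}(T)_\Q$, which agrees with Fulton's by \cite{Jin}. As $f$ is flat, this class is $[T]$ \cite[\S6.2]{Ful}. The cone of $\theta_{h(Y)}$ in $\oD(S)$ is therefore $f_*\cK_T\tw c$.

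The motive $h(P)$ is a sum of twists of $\Q_X$, so $\theta_{h(P)}$ is invertible. Hence $\theta_R$ also has cone $f_*\cK_T\tw c$. By Lemma \ref{lem spread}$(2)$, this cone vanishes at $\xi$ exactly when the geometric fiber $F$ has $a_*\cK_F\in\cE_{m-c+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
We show that each condition is equivalent to the vanishing of $R$ in $\oD(X)$.

If $R=0$, then Lemma \ref{lem complexes} gives $RCH_j(f^{-1}(Z))_\Q\simeq RCH_j(Z\times\PP^e)_\Q$. The projective bundle formula on a hyperresolution of $Z$ yields $(2)$. Taking $Z$ to be a point shows that $(2)$ implies $(1)$. Assume $(1)$. Rational Chow groups inject under algebraic field extensions, so $CH_j(Y_w)_\Q\to\Q$ is injective for every $w\in Y$ and $j\le m$. Proposition \ref{prop split}$(2)$ gives $R=0$.

If $R=0$, then $(3)$ follows from Lemma \ref{lem Euler}$(2)$, applied near the generic point of $S$.

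Finally, assume $(3)$. Let $V\subset X$ be the largest open set on which $R$ vanishes. It is dense by \eqref{eqn split}. Suppose that $V\ne X$, and let $\xi$ be a generic point of $S=X\setminus V$. Shrink $X$ around $\xi$ so that $S$ is smooth and irreducible. Since $R$ vanishes off $S$, the map $\epsilon_R\colon i^!R\to i^*R$ is invertible. We claim that $R_\xi=0$.

If $\xi\notin U$, then $T=f^{-1}(S)$ has codimension $>m$ in $Y$. Thus $i^!h(Y)\simeq f_*\omega_T\tw{\dim Y}$ vanishes by Lemma \ref{lem stable}. So does its summand $i^!R\simeq i^*R$.

If $\xi\in U$, we may assume that $X=U$. Let $c$ be the codimension of $S$. The geometric fiber over $\xi$ satisfies $P_{m-c}$, by $(3)$ if $c\le m$ and trivially otherwise. By Lemma \ref{lem Euler}, the map $\epsilon_R\circ\theta_R$ is both invertible and zero at $\xi$. Its target $R_\xi$ must vanish.

By Lemma \ref{lem spread}, $R$ now vanishes on a dense open subset of $S$, and hence on a neighborhood of $\xi$ in $X$. This contradicts the choice of $V$.
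\end{proof}

\begin{proof}[Proof of Corollary \ref{cor B}]
Theorem \ref{thm A} with $m=0$ gives $RCH_0(F)_\Q\simeq\Q[0]$ for every fiber. By Proposition \ref{prop M}$(3)$, a fiber then satisfies $P_0$ exactly when $CH_0(\widetilde F)_\Q\simeq\Q$, a condition that forces $F$ to be irreducible. Now apply Theorem \ref{thm A} with $m=1$ and $U=X$.
\end{proof}

\begin{example}[{\bf Optimality of $M_{m-c}$}]\label{exmp sharp}
Fix $1\le c\le m$ and put $b=m-c$. Let $q(x)$ be a nondegenerate quadratic form in $2b+2$ variables, defining a quadric $Q$ of dimension $2b$. Then $CH_j(Q)_\Q$ is $\Q$ for $j<b$ and $\Q^2$ for $j=b$.

The affine cone over $Q$ satisfies $M_{b-1}$. To see this for $b\ge1$, consider the family $\{q(x)=tz^2\}\subset\A^1\times\PP^{2b+2}$. Its total space is smooth, and all fibers have $CH_j\otimes\Q\simeq\Q$ for $j\le b$. By Theorem \ref{thm A}, the central fiber satisfies $P_{b-1}$, and its only singularity is the vertex.

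Now give the variables $x$ weight $1$ and new variables $z_1,\dots,z_c$ weight $2$. Set
\[
Y=\{q(x)=t_1z_1+\dots+t_cz_c\}\subset\A^c\times\PP(1^{2b+2},2^c).
\]
The affine hypersurface with this equation is smooth away from $x=z=0$. So $Y$ is locally a finite quotient of a smooth variety, and it satisfies $M_m$. The projection to $\A^c$ is flat. Its fibers over $t\ne0$ are weighted projective spaces of dimension $2m-c\ge m$. They satisfy $M_m$ and have $CH_j\otimes\Q\simeq\Q$ for $j\le m$.

The central fiber $F_0$ is the union of $\PP^{c-1}=\{x=0\}$ and a vector bundle of rank $c$ over $Q$. Along $\PP^{c-1}$, it is the quotient by $\pm1$ of the product of $\A^{c-1}$ with the affine cone over $Q$. Hence $F_0$ satisfies $M_{m-c-1}$. Nevertheless, the localization sequence gives $CH_m(F_0)_\Q\simeq CH_b(Q)_\Q\simeq\Q^2$.
\end{example}

\subsection{Complete intersections}

For the universal family, $R$ vanishes because $h(Y)$ has very few endomorphisms. The geometry of $Y\times_XY$ used below is taken from \cite{Vo}.

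\begin{proof}[Proof of Theorem \ref{thm C}]
Let $X$ be the affine space of $r$-tuples of forms of the given degrees, and let $Y\subset X\times\PP^n$ be the universal zero locus. It is a vector bundle over $\PP^n$, hence smooth, so \eqref{eqn split} applies. Let $\eta$ be the generic point of $X$ and put $d=n-r$.

We claim that the restriction map
\[
\End\big(h(Y)\big)=CH_{\dim Y}(Y\times_XY)_\Q\to CH_d(Y_\eta\times Y_\eta)_\Q=\End\big(h(Y_\eta)\big)
\]
is bijective. It is surjective by taking closures. The complement of the diagonal in $Y\times_XY$ has dimension $\dim Y+d$, and it is a vector bundle over the complement of the diagonal in $\PP^n\times\PP^n$. The source therefore has dimension at most $1+\dim CH^d(\PP^n\times\PP^n)_\Q=d+2$. In the target, consider the diagonal and the products $H^a\times H^{d-a}$ of linear sections, for $0\le a\le d$. They are independent in cohomology, since the primitive cohomology is nonzero. This proves the claim.

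By Lemma \ref{lem weights}, the projector onto $R$ lifts to some $u\in\End(h(Y))$, and $u_\eta$ factors through $h(T_\eta)\tw{m+1}$ for a smooth projective $T_\eta$. Extend $T_\eta$ to a smooth variety $T$, projective over $X$. By \eqref{eqn corr}, both maps in the factorization are cycles, so they extend over $X$. Their composition agrees with $u$ at $\eta$, and thus equals $u$ by the claim. Hence $R=0$ in $\oD(X)$. Lemma \ref{lem complexes}, applied to the closed points of $X$, finishes the proof.
\end{proof}

\section{Integral rigidity}

\subsection{Finite quotients and Smith theory}

This section supplies the two facts needed to descend along a Galois cover. Let $G$ be a finite group and let $\Lambda=\Z[1/N]$. We do not assume that $|G|$ is invertible in $\Lambda$.

\begin{lemma}\label{lem Smith}
Let $K\to L$ be an equivariant cellular map of finite $G$-CW complexes that is an isomorphism on $H_*(-,\Lambda)$. Then so is $K/G\to L/G$.
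\end{lemma}

\begin{proof}
The mapping cone $C$ is $\mathbb F_\ell$-acyclic for each prime $\ell\nmid N$. As $C/G$ is a finite complex, it suffices to prove the same for $C/G$. For a group of order $\ell$, this is Floyd's theorem, a consequence of the Smith sequences \cite[Chapter III, \S\S3--5]{Br}. Induction gives it for a Sylow $\ell$-subgroup $G_\ell$. By the transfer, $H_*(C/G,\mathbb F_\ell)$ is a summand of $H_*(C/G_\ell,\mathbb F_\ell)$.
\end{proof}

Let $B$ be a smooth $G$-variety or an invariant snc divisor in one. Its \emph{strata} are the connected components of intersections of irreducible components. They form a poset $\Sigma_B$, and the non-proper strata form a subposet $\Sigma'_B$. The realizations of their nerves are finite $G$-CW complexes. A proper equivariant map $B\to A$ of such varieties sends each stratum into a unique smallest stratum. This defines a map of pairs $(\Sigma_B,\Sigma'_B)\to(\Sigma_A,\Sigma'_A)$.

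The next lemma is a form of the McKay principle of Kerz and Saito \cite{KS}.

\begin{lemma}\label{lem quotient}
There are quasi-isomorphisms, natural for proper equivariant maps,
\[
RH_0(B/G)\simeq C_*\big(|\Sigma_B|/G\big),\qquad RH_0^{BM}(B/G)\simeq C_*\big(|\Sigma_B|/G,\,|\Sigma'_B|/G\big).
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be $H_0$ or $H_0^{BM}$. Let $\Sigma$ be a $G$-stable set of strata, closed under passing to smaller strata, with union $B(\Sigma)$. Form the simplicial variety with terms
\[
B_a(\Sigma)=\coprod_{S_0\subseteq\dots\subseteq S_a\text{ in }\Sigma}S_0.
\]
We claim that $\Tot R\Phi(B_\bullet(\Sigma)/G)\to R\Phi(B(\Sigma)/G)$ is a quasi-isomorphism. We use induction on the size of $\Sigma$, for all subgroups of $G$ at once. The empty case is trivial. If $\Sigma$ has a largest element, appending it to each chain is an equivariant extra degeneracy, and the claim follows.

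Otherwise, choose a maximal $S\in\Sigma$ with stabilizer $G_S$. The map $S/G_S\to B(\Sigma)/G$ is finite. It is an isomorphism away from $B(\Sigma\setminus GS)/G$, whose preimage is $B(\Sigma_{<S})/G_S$. These four varieties therefore form an abstract blow-up square. Correspondingly, $B_\bullet(\Sigma)/G$ is the pushout of
\[
B_\bullet(\Sigma\setminus GS)/G\leftarrow B_\bullet(\Sigma_{<S})/G_S\to B_\bullet(\Sigma_{\le S})/G_S,
\]
where the right map is, in each degree, the inclusion of a union of components. Both sides of the claim are thus homotopy pushouts, and induction applies to the three other corners.

Now take $\Sigma=\Sigma_B$. Each component $V$ of $B_a(\Sigma)/G$ has quotient singularities, so it is of klt type. Theorem \ref{thm Burke} gives $R\Phi(V)\simeq\Phi(\widetilde V)$ for a resolution $\widetilde V$. This group is $\Z$, except that it vanishes when $\Phi=H_0^{BM}$ and $V$ is not proper. The components are indexed by $G$-orbits of chains, and the non-proper ones correspond to chains in $\Sigma'_B$. The lemma follows.
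\end{proof}

\subsection{Rigidity away from the torsion order}

We now combine these lemmas with the case $m=0$ of Proposition \ref{prop split}. The integer $N$ in Theorem \ref{thm D} is finite, because Theorem \ref{thm Burke}, applied to a resolution of $Y$, gives $CH_0(\widetilde F)\simeq CH_0(F)\simeq\Z$.

\begin{proof}[Proof of Theorem \ref{thm D}]
$(1)$ Let $\Lambda=\Z[1/N]$ and $K=\CC(X)$. Let $E$ be the generic fiber of a resolution of $Y$. Then $E_{\overline K}$ is connected and has torsion order $N$. A point of $E_{\overline K}$, the decomposition of $N$ times the diagonal, and the rational equivalence expressing it are all defined over a finite Galois extension $K'/K$, with group $G$. Letting the decomposition act on zero-cycles gives
\begin{equation}\label{eqn universal}
\deg\colon CH_0(E_L)_\Lambda\xrightarrow{\ \sim\ }\Lambda\qquad\text{for every field }L\supset K'.
\end{equation}

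Let $X'$ and $Y'$ be $G$-equivariant projective resolutions of the normalizations of $X$ in $K'$ and of $Y$ in $\CC(Y)\otimes_KK'$. Choose them so that $f$ lifts to a morphism $f'\colon Y'\to X'$, and so that the reduced preimages $A\subset X'$ and $B\subset Y'$ of $Z$ are snc divisors. If $Z=X$, we have $A=X'$ and $B=Y'$ instead.

The generic fiber of $f'$ is smooth, projective and birational to $E_{K'}$, so it also satisfies \eqref{eqn universal}. Apply Proposition \ref{prop split} to $f'$, over the base $X'$, with $m=0$. It shows that $h(X')\to h(Y')$ is invertible in $\oD(X')$. Let $\Phi$ be $H_0$ or $H_0^{BM}$. Lemma \ref{lem complexes} gives $R\Phi(B)_\Lambda\simeq R\Phi(A)_\Lambda$.

By Lemma \ref{lem quotient} for the trivial group and the five lemma, the maps
\[
|\Sigma_B|\to|\Sigma_A|\qquad\text{and}\qquad|\Sigma'_B|\to|\Sigma'_A|
\]
are isomorphisms on $\Lambda$-homology. Lemma \ref{lem Smith} gives the same for their quotients by $G$. By Lemma \ref{lem quotient} for $G$, we obtain $R\Phi(B/G)_\Lambda\simeq R\Phi(A/G)_\Lambda$.

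The maps $X'/G\to X$ and $Y'/G\to Y$ are projective birational morphisms of varieties of klt type. The preimages of $Z$ and $f^{-1}(Z)$ are $A/G$ and $B/G$. Theorem \ref{thm Burke} therefore shows that
\[
f_*\colon R\Phi\big(f^{-1}(Z)\big)_\Lambda\to R\Phi(Z)_\Lambda
\]
is a quasi-isomorphism. For $\Phi=H_0$, this is the assertion about dual complexes.

By Proposition \ref{prop M}$(2)$, Theorem \ref{thm A} applies to $f$ with $m=0$. Its proof shows that $f_*$ is a quasi-isomorphism on $RCH_0(-)_\Q$. The case $\Phi=H_0^{BM}$ concerns bounded complexes of free modules, so it persists after tensoring with $\Q/\Lambda$. The assertion about $R\oCH_0$ now follows from \eqref{eqn bar}, tensored with $\Lambda$.

$(2)$ By $(1)$, the dual complex of a fiber $f^{-1}(x)$ is acyclic. It suffices to show that it is simply connected. Replace $X$ and $Y$ by compatible resolutions, and let $Z$ be the preimage of $x$ in the new base. By Theorem \ref{thm Burke}, $Z$ is simply connected and the dual complex in question is $\cD(f^{-1}(Z))$. For a connected variety $V$, the map $V(\CC)\simeq|V_\bullet(\CC)|\to|\pi_0(V_\bullet)|$ is surjective on fundamental groups. So it is enough to prove that $f^{-1}(Z)$ is simply connected.

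Choose an analytic neighborhood $\Omega$ of $Z$ such that $Z\subset\Omega$ and $f^{-1}(Z)\subset f^{-1}(\Omega)$ are homotopy equivalences. Let $\Omega^\circ\subset\Omega$ be the locus over which $f$ is smooth. The smooth fibers are simply connected, so there is a surjection
\[
\pi_1(\Omega^\circ)\simeq\pi_1\big(f^{-1}(\Omega^\circ)\big)\to\pi_1\big(f^{-1}(\Omega)\big).
\]
As $\Omega$ is simply connected, the source is normally generated by small loops $\gamma$ around the divisorial components of $\Omega\setminus\Omega^\circ$. We may take $\gamma$ to bound a disc in a general curve in $X$, over which the total space is smooth.

If the central fiber over this disc has a component of multiplicity $\mu$, then a disc transverse to that component kills $\gamma^\mu$ in $\pi_1(f^{-1}(\Omega))$. The greatest common divisor of these multiplicities divides $\chi(\widetilde F,\mathcal O_{\widetilde F})$ by \cite{ELW}. This Euler characteristic is $1$, since $CH_0(\widetilde F)\simeq\Z$ excludes holomorphic forms of positive degree \cite{BlS}. Hence every $\gamma$ dies, and $f^{-1}(\Omega)$ is simply connected.
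\end{proof}

\begin{remark}[{\bf Torsion zero-cycles}]\label{rmk torsion}
For the base change $f'$ above, Lemma \ref{lem complexes} gives $RCH_0(f'^{-1}(Z'))_\Lambda\simeq RCH_0(Z')_\Lambda$ for every closed $Z'\subset X'$, with torsion retained. Only the descent to $X$ requires $\oCH_0$. The torsion of $CH_0$ comes from the Albanese varieties of the strata. It does not form the chain complex of a $G$-space, so Lemma \ref{lem Smith} does not apply to it.
\end{remark}

\end{document}
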